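\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{fullpage,indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Bc}{\mathscr{B}^{\mathrm{comb}}}
\newcommand{\Tc}{\mathcal{T}^{\mathrm{comb}}_{\Sigma}(L)}
\newcommand{\Mc}{\mathcal{M}^{\mathrm{comb}}_{g,n}(L)}
\newcommand{\Preg}{P_G^{\mathrm{reg}}}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{Power counting for the combinatorial unit ball of measured foliations}}
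\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A metric ribbon graph determines a unit ball in the space of measured foliations, whose Thurston volume governs the growth of the number of multicurves. Borot, Charbonnier, Delecroix, Giacchetto and Wheeler determined which powers of this volume are integrable for the Kontsevich measure, with an explicit threshold when the boundary lengths are non-resonant. We give a short proof of their theorem, resting on one change of variables and on Euler's formula. The proof also shows that the non-resonance assumption can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multicurves and metric ribbon graphs}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n \geq 1$ labelled boundary components, where $2g-2+n>0$. Put $D = 6g-6+2n$, and fix $L \in \RR_{>0}^n$. The combinatorial Teichm\"uller space $\Tc$ parametrises the metric ribbon graphs that are embedded as spines of $\Sigma$ and have boundary lengths $L$. Forgetting the embedding gives the combinatorial moduli space $\Mc$, which carries the Kontsevich measure $\mu_{\mathrm K}$ \cite{Kon}.

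\medskip

Write $M_\Sigma$ for the set of isotopy classes of multicurves without boundary-parallel components. A point $\GG \in \Tc$ gives each multicurve $c$ a length $\ell_\GG(c)$, and we are interested in
\begin{equation}\label{eq:def}
	\Bc_\Sigma(\GG) = \lim_{r \to \infty} \frac{\#\{c \in M_\Sigma \mid \ell_\GG(c) \leq r\}}{r^{D}}.
\end{equation}
Since the Thurston measure is defined by counting multicurves, this is the Thurston volume of the ball $\{\ell_\GG \leq 1\}$ in the space of measured foliations. It does not depend on the embedding, and so defines a function $\Bc_{g,n}$ on $\Mc$.

\subsection{Moments of the volume of the unit ball}

The analogous function for cusped hyperbolic surfaces was introduced by Mirzakhani \cite{Mir}, who proved that it is continuous, proper and integrable for the Weil--Petersson measure. Arana-Herrera and Athreya \cite{AA} showed that it is square-integrable. On the combinatorial side, continuity and integrability were obtained in \cite{ABCGLW}. Borot, Charbonnier, Delecroix, Giacchetto and Wheeler \cite[Theorem~1.2]{BCDGW} then found the exact range of finite moments. We prove their theorem in the following form.

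\begin{thm}\label{thm:main}
	Let $L \in \RR_{>0}^n$ be arbitrary. Then $\Bc_\Sigma$ is continuous on $\Tc$, and $\Bc_{g,n}$ is proper on $\Mc$. For $s \in \RR$, the integral $\int_{\Mc} (\Bc_{g,n})^s \,\dd\mu_{\mathrm K}$ is finite exactly when $s < s^*_{g,n}$, where
	\[
		s^*_{g,n} =
		\begin{dcases}
			+\infty & \text{for } (g,n) = (0,3), \\
			2 & \text{for } (g,n) = (0,4),\ (0,5),\ (1,1), \\
			\frac43 + \frac{2}{3(\lfloor n/2 \rfloor - 2)} & \text{for } g = 0,\ n \geq 6, \\
			1 + \frac{1}{3(2g-1)} & \text{for } g \geq 1,\ n \geq 2, \\
			1 + \frac{1}{3(2g-3)} & \text{for } g \geq 2,\ n = 1.
		\end{dcases}
	\]
\end{thm}

The fourth line includes the value $4/3$ in genus one. In \cite{BCDGW} the threshold is computed when $L$ is \emph{non-resonant}, meaning that $\sum_i \epsilon_i L_i \neq 0$ for all non-zero $\epsilon \in \{-1,0,1\}^n$. Theorem~\ref{thm:main} has no such restriction. Its proof has three steps.
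\begin{itemize}
	\item On each cell of the moduli space, $\Bc_{g,n}$ is a constant times the Laplace transform of a polyhedral cone. Continuity and properness follow (Section~\ref{sec:volume}).
	\item On each simplex of the barycentric subdivision of a cell, this Laplace transform is comparable to a single monomial. Integrability thus amounts to one inequality for each face of the cell (Section~\ref{sec:power}).
	\item Both sides of that inequality are controlled by the topology of the subgraph that shrinks on the face (Sections~\ref{sec:faces} and~\ref{sec:worst}).
\end{itemize}

\subsection{Relation to earlier work}

The only earlier proof known to us is that of \cite{BCDGW}, and we owe several ideas to it: to sum over simplicial cones in normal coordinates, to compare the size of a shrinking subgraph with the dimension of the foliations it carries, and to build extremal examples from lollipops and nested circles. The extremal topological types also come from there. That proof classifies the extremal rays of the cones of foliations, describes the vertices and tangent cones of the cells, and reduces to model integrals near the vertices. It then finds the thresholds of the model integrals with Newton polytopes and the minimax theorem, and optimises over subgraphs. Here we never need to know the rays or the vertices. The change of variables in Section~\ref{sec:power} replaces the localisation and the convex optimisation, and it gives convergence and divergence at once, the endpoint included. Each face of a cell comes with just one subgraph to examine. No result of \cite{BCDGW} is assumed.

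\medskip

The change of variables is a version of Hepp's sector decomposition for Feynman integrals \cite{Hepp}; see \cite{Bor,Pan} for its formulation with polytopes and matroids. Convergence criteria for products of powers of linear forms on polyhedra are obtained by resolution of singularities in \cite{VZ}. The dimension formula \eqref{eq:dim} is a standard one for fractional matching polytopes \cite{Beh}, applied to the dual graph. Degenerations of metric ribbon graphs at resonant boundary lengths are studied, for a different purpose, in \cite{DGY}.

\subsection{Organisation of the paper}

Section~\ref{sec:counting} fixes notation, derives the Laplace formula and proves the first assertion of Theorem~\ref{thm:main}. In Section~\ref{sec:integrability} we first count dimensions on the faces of a cell. We then deduce the integrability statement from Propositions~\ref{prop:power} and~\ref{prop:worst}, whose proofs occupy the last two subsections.

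\section{Multicurves and the Laplace transform}\label{sec:counting}

\subsection{Background on ribbon graphs}

\paragraph{Graphs.}
A ribbon graph is a finite graph with a cyclic order on the half-edges at each vertex. Replacing vertices by discs and edges by ribbons thickens it to an oriented surface, whose boundary circles we call the \emph{boundaries} of the graph. The word \emph{face} is reserved for non-empty faces of polytopes. A connected ribbon graph has \emph{type} $(h,k)$ if its thickening has genus $h$ and $k$ boundaries; type $(0,1)$ means that it is a tree. A trivalent graph of type $(h,k)$ has $6h-6+3k$ edges, and such graphs exist whenever $k \geq 1$ and $2h-2+k>0$. The length of a closed curve on a metric graph is the length of its unique non-backtracking representative.

\paragraph{Cells.}
Let $G$ be a trivalent ribbon graph of type $(g,n)$, with edge set $E$ and labelled boundaries $\partial_1 G,\dots,\partial_n G$. Consider the compact polytope
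\[
	P_G = \big\{ \ell \in \RR_{\geq 0}^E \;\big|\; \partial_i G \text{ has length } L_i \text{ for } i = 1,\dots,n \big\}.
\]
Let $\Preg \subseteq P_G$ consist of the points whose edges of length zero form a forest. Collapsing this forest yields a metric ribbon graph of type $(g,n)$, and all points of $\Mc$ arise in this way. The space $\Mc$ is glued from the finitely many sets $\Preg$, with the quotient topology. The space $\Tc$ is glued in the same way from one copy of $\Preg$ for each embedded trivalent spine $G$.

\paragraph{The measure.}
We call $P_G$ a \emph{top cell} if it contains a point with all coordinates positive. We need only the following fact about $\mu_{\mathrm K}$ \cite{Kon}: integration against it is a sum of integrals over the top cells, each with respect to a positive constant multiple of the Lebesgue measure of the cell.

\subsection{Normal coordinates}

Fix a trivalent spine $G$ of $\Sigma$. Let $Z \subset \RR_{\geq 0}^E$ be the cone defined by the triangle inequalities
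\[
	x_e \leq x_{e'} + x_{e''}
\]
for every ordering $e,e',e''$ of the three edges at a vertex, a loop being listed twice. It has full dimension, since $(1,\dots,1)$ is an interior point. Let $\Lambda \subseteq \ZZ^E$ be the finite-index subgroup on which $x_e + x_{e'} + x_{e''}$ is even at every vertex.

\medskip

Let $M_\Sigma^\bullet$ be the set of multicurves in which boundary-parallel components are allowed. Classically (see \textit{e.g.}\ \cite{FG}), counting the passages through each edge gives a bijection $M^\bullet_\Sigma \to Z \cap \Lambda$. Indeed, a multicurve can be isotoped so as not to backtrack, and the numbers $x_e$ are then determined by its class. Conversely, draw $x_e$ parallel strands along each edge $e$. They can be joined at the vertices without crossing or backtracking precisely when $x \in Z \cap \Lambda$, and then in a unique way: $\frac12(x_{e'} + x_{e''} - x_e)$ strands turn from $e'$ to $e''$. Collapsing a forest creates no backtracking, so at $\ell \in \Preg$ the multicurve $x$ has length $\ell \cdot x = \sum_e \ell_e x_e$.

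\medskip

The support of a non-zero $x \in Z$ has no univalent vertex, and hence contains a cycle. Conversely, the indicator vector of a cycle lies in $Z$. Thus, for $\ell \in P_G$,
\begin{equation}\label{eq:reg}
	\ell \in \Preg \quad\Longleftrightarrow\quad \ell \cdot x > 0 \text{ for all } x \in Z \setminus \{0\}.
\end{equation}

\subsection{The volume as a Laplace transform}\label{sec:volume}

For $\ell \in P_G$, set
\[
	\Phi_G(\ell) = \int_Z e^{-\ell \cdot x}\,\dd x \in (0,+\infty].
\]

\begin{lem}\label{lem:laplace}
	At every $\ell \in \Preg$, the limit \eqref{eq:def} exists and equals $\dfrac{L_1 \cdots L_n}{D!\,[\ZZ^E : \Lambda]}\,\Phi_G(\ell)$.
\end{lem}

\begin{proof}
	An element of $M_\Sigma^\bullet$ is an element of $M_\Sigma$ together with any number of copies of each boundary. So for $t>0$,
	\[
		\sum_{c \in M_\Sigma} e^{-t \ell_\GG(c)} = \prod_{i=1}^n \big(1 - e^{-tL_i}\big) \sum_{x \in Z \cap \Lambda} e^{-t\,\ell \cdot x}.
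	\]
	The last sum is a Riemann sum for a function that decays exponentially on $Z$, by \eqref{eq:reg}. As $t \to 0$, it is therefore asymptotic to $t^{-\#E}\,\Phi_G(\ell)/[\ZZ^E:\Lambda]$, and $\#E = D+n$. We conclude by Karamata's Tauberian theorem \cite[Section~XIII.5]{Fel}: if the Laplace transform of a measure on $[0,\infty)$ is asymptotic to $Ct^{-D}$ as $t \to 0$, then the mass of $[0,r]$ is asymptotic to $Cr^D/D!$ as $r \to \infty$.
\end{proof}

Choose one generator for each extremal ray of $Z$, and call this finite set $R$. By a \emph{basis} we mean a subset $\beta \subseteq R$ that is a basis of $\RR^E$. The integral of $e^{-\ell\cdot x}$ over the cone spanned by $\beta$ is
\[
	\Phi_\beta(\ell) = \frac{|\det \beta|}{\prod_{\rho \in \beta} \ell \cdot \rho} \in (0,+\infty].
\]
All these cones lie in $Z$, and some family $T$ of them triangulates $Z$. Therefore
\begin{equation}\label{eq:bases}
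	\max_{\beta} \Phi_\beta \;\leq\; \Phi_G \;=\; \sum_{\beta \in T} \Phi_\beta,
\end{equation}
where the maximum runs over all bases.

\begin{cor}\label{cor:proper}
	The function $\Bc_\Sigma$ is continuous and $\Bc_{g,n}$ is proper.
\end{cor}

\begin{proof}
	By \eqref{eq:bases} and \eqref{eq:reg}, the map $\Phi_G \colon P_G \to (0,+\infty]$ is continuous, and it is finite exactly on $\Preg$. With Lemma~\ref{lem:laplace}, this gives continuity. It also shows that each set $\{\Phi_G \leq C\}$ is a compact subset of $\Preg$. A sublevel set of $\Bc_{g,n}$ is the union of the images of finitely many such sets, so it is compact.
\end{proof}

\subsection{Example: the one-holed torus}\label{sec:torus}

In type $(1,1)$, the only trivalent graph consists of two vertices joined by three edges, and $P_G$ is the triangle $2(\ell_1+\ell_2+\ell_3) = L$. Here $R = \{(1,1,0),(0,1,1),(1,0,1)\}$, and both $|\det R|$ and $[\ZZ^E:\Lambda]$ equal $2$. Lemma~\ref{lem:laplace} gives
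\[
	\Bc_{1,1} = \frac{L}{2(\ell_1+\ell_2)(\ell_2+\ell_3)(\ell_3+\ell_1)},
\]
in agreement with \cite{BCDGW}. Each corner of the triangle has codimension $2$, and one factor of the denominator vanishes there. The threshold $2$ is the ratio of these two numbers. We now show that every threshold is a ratio of this kind.

\section{Integrability of \texorpdfstring{$\Bc_{g,n}$}{the volume}}\label{sec:integrability}

In type $(0,3)$ the moduli space is a point and every power is integrable. From now on $(g,n) \neq (0,3)$.

\subsection{Faces of the cells}\label{sec:faces}

Let $F$ be a face of a top cell $P_G$, and let $A \subset E$ be the set of edges whose length vanishes identically on $F$. Denote by $G_F$ the ribbon subgraph with all the vertices of $G$ and with edge set $A$. Set
\[
	Z_F = \{x \in Z \mid \ell \cdot x = 0 \text{ for all } \ell \in F\} = \{x \in Z \mid x_e = 0 \text{ for all } e \notin A\},
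	\qquad d(F) = \dim Z_F.
\]
Since all vectors of $R$ are non-negative, $Z_F$ is generated by $R \cap Z_F$. For a type $(h,k) \neq (0,1)$, we put
\[
	a(h,k) = 6h-6+4k,
	\qquad
	d(h,k) = \begin{cases} 1 & \text{if } (h,k) = (0,2), \\ 6h-6+3k & \text{otherwise}. \end{cases}
\]

\begin{lem}\label{lem:count}
	The cell $P_G$ has dimension $D$. If the components of $G_F$ other than trees have types $(h_j,k_j)$, then
	\[
		d(F) = \sum_j d(h_j,k_j),
		\qquad
		\codim F \geq \sum_j a(h_j,k_j).
	\]
\end{lem}

\begin{proof}
	The cone $Z_F$ is a product over the components $\Gamma$ of $G_F$. The triangle inequalities say that the edge at a univalent vertex of $\Gamma$ has weight zero, and that the two edges at a bivalent vertex have equal weights. We may thus prune leaves and erase bivalent vertices without changing the cone. A tree disappears, and a component of type $(0,2)$ becomes a circle with one free weight. Any other component becomes a trivalent graph of the same type, whose cone has full dimension $6h-6+3k$. This proves the formula for $d(F)$.

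	\medskip

	The face $F$ is cut out of $\RR_{\geq 0}^{E \setminus A}$ by the $n$ equations for the boundary lengths, and it contains a point with positive coordinates on $E \setminus A$. The linear relations among these equations form the space
	\[
		W = \big\{ w \in \RR^n \;\big|\; w_i + w_{i'} = 0 \text{ whenever an edge outside } A \text{ has } \partial_i G \text{ and } \partial_{i'} G \text{ on its two sides} \big\}.
	\]
	Hence
	\begin{equation}\label{eq:dim}
		\dim F = \#E - \#A - (n - \dim W) = D - (\#A - \dim W).
	\end{equation}

	Call the halves of the edges outside $A$ \emph{legs}. Each leg is attached to one boundary of $G_F$. Every boundary of $G_F$ carries at least one leg, for otherwise it would be a boundary of $G$ of length zero on $F$. If a component $\Gamma$ of type $(h,k)$ has $v$ vertices and $m_\Gamma$ legs, then $3v = 2\#E_\Gamma + m_\Gamma$ and $v - \#E_\Gamma = 2-2h-k$. Eliminating $v$, we get
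	\begin{equation}\label{eq:euler}
		\#E_\Gamma = 6h-6+3k+m_\Gamma.
	\end{equation}

	The legs cut each boundary of $G_F$ into arcs. Each arc lies on a boundary of $G$, and every boundary of $G$ contains an arc. Give an arc on $\partial_i G$ the value $w_i$. If $w \in W$, consecutive arcs have opposite values. So on a boundary of $G_F$ with an odd number of legs all the values vanish, and on a boundary with an even number they are determined by one of them. Writing $\eta_\Gamma$ for the number of boundaries of $\Gamma$ with an even number of legs, we obtain $\dim W \leq \sum_\Gamma \eta_\Gamma$.

	\medskip

	For $F = P_G$, every component is a single vertex with three legs. Then $W = 0$, and $\dim P_G = D$. For a general face, \eqref{eq:dim} now gives
	\[
		\codim F = \#A - \dim W \geq \sum_\Gamma (\#E_\Gamma - \eta_\Gamma).
	\]
	A positive even number is at least $2$, so $m_\Gamma \geq k + \eta_\Gamma$, and \eqref{eq:euler} yields $\#E_\Gamma - \eta_\Gamma \geq a(h,k)$. The terms coming from trees are non-negative, because a tree has $\eta_\Gamma \leq 1$ and a single vertex has $\eta_\Gamma = 0$.
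\end{proof}

\begin{rem}
	If $w \in W$, then its vector of signs $\epsilon$ also lies in $W$, and evaluating on $F$ gives $\sum_i \epsilon_i L_i = 0$. For non-resonant $L$ we therefore have $W = 0$ and $\codim F = \#A$. The parity argument above, and the chords used in Section~\ref{sec:worst}, serve only to go beyond the case treated in \cite{BCDGW}.
\end{rem}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:power}
	Let $P_G$ be a top cell and $s \in \RR$. Then $\Phi_G^s$ is Lebesgue integrable on $P_G$ if and only if $s\,d(F) < \codim F$ for every proper face $F$ of $P_G$.
\end{prop}

\begin{prop}\label{prop:worst}
	As $F$ runs over the faces of the top cells with $d(F)>0$, the minimum of $\codim F/d(F)$ is $s^*_{g,n}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Propositions~\ref{prop:power} and~\ref{prop:worst}]
	Continuity and properness are Corollary~\ref{cor:proper}. By Lemma~\ref{lem:laplace}, $(\Bc_{g,n})^s$ is integrable if and only if $\Phi_G^s$ is integrable on each of the finitely many top cells. In Proposition~\ref{prop:power}, faces with $d(F) = 0$ impose no condition, and faces with $d(F)>0$ are proper. By Proposition~\ref{prop:worst}, the latter together impose exactly $s < s^*_{g,n}$.
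\end{proof}

\subsection{Power counting: proof of Proposition~\ref{prop:power}}\label{sec:power}

Take a complete flag of faces $F_0 \subset F_1 \subset \dots \subset F_D = P_G$, with $\dim F_j = j$, and let $p_j$ be the barycentre of $F_j$. As the flag varies, the simplices with vertices $p_0,\dots,p_D$ form the barycentric subdivision of $P_G$. We parametrise the interior of one such simplex by $y = (y_0,\dots,y_{D-1}) \in (0,1)^D$, setting
\[
	\ell = \sum_{j=0}^D (u_j - u_{j+1})\,p_j,
	\qquad
	u_0 = 1, \quad u_j = y_0 \cdots y_{j-1} \ \ (1 \leq j \leq D), \quad u_{D+1} = 0.
\]
The map $y \mapsto (u_1,\dots,u_D)$ is triangular, so the Lebesgue measure becomes a constant multiple of $\prod_i y_i^{D-i-1}\,\dd y_i$. We write $f \asymp f'$ if $f/f'$ is bounded above and below by positive constants on $(0,1)^D$.

\medskip

The cones $Z_{F_0} \supseteq \dots \supseteq Z_{F_D} = \{0\}$ are nested. Given $\rho \in R$, let $j$ be the first index with $\rho \notin Z_{F_j}$. Then $p_i \cdot \rho$ is zero for $i<j$ and positive for $i \geq j$, so
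\[
	\ell \cdot \rho \;\asymp\; \sum_{i \geq j} (u_i - u_{i+1}) \;=\; u_j \;=\; \prod_{i \,:\, \rho \in Z_{F_i}} y_i.
\]
Consequently $\Phi_\beta \asymp \prod_i y_i^{-\#(\beta \cap Z_{F_i})}$ for every basis $\beta$. Linear independence gives $\#(\beta \cap Z_{F_i}) \leq d(F_i)$. One basis attains equality for all $i$ at once: take a maximal independent subset of $R \cap Z_{F_{D-1}}$, and extend it successively in $R \cap Z_{F_{D-2}}, \dots, R \cap Z_{F_0}$ and $R$. By \eqref{eq:bases},
\[
	\Phi_G \asymp \prod_{i=0}^{D-1} y_i^{-d(F_i)}.
\]
The integral of $\Phi_G^s$ over the simplex is thus finite if and only if
\[
	\prod_{i=0}^{D-1} \int_0^1 y_i^{\,D-i-1-s\,d(F_i)}\,\dd y_i < \infty,
\]
that is, if and only if $s\,d(F_i) < D-i = \codim F_i$ for all $i<D$. Every proper face belongs to a complete flag, and the proposition follows. \qed

\subsection{The extremal face: proof of Proposition~\ref{prop:worst}}\label{sec:worst}

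Put $\sigma(h,k) = a(h,k)/d(h,k)$. Explicitly,
\[
	\sigma(0,2) = 2,
	\qquad
	\sigma(0,k) = \frac43 + \frac{2}{3(k-2)} \quad (k \geq 3),
	\qquad
	\sigma(h,k) = 1 + \frac{1}{3 + 6(h-1)/k} \quad (h \geq 1).
\]
So $\sigma(0,k)$ is non-increasing in $k$ and larger than $4/3$. For $h \geq 1$ we have $\sigma(h,k) \geq \sigma(h,1)$, and $\sigma(h,1)$ decreases from $\sigma(1,1) = 4/3$ as $h$ grows. The values in Theorem~\ref{thm:main} are $s^*_{g,n} = \sigma(h_*,k_*)$, where
\[
	(h_*,k_*) =
	\begin{cases}
		(0,\lfloor n/2 \rfloor) & \text{if } g = 0, \\
		(g,1) & \text{if } g \geq 1,\ n \geq 2, \\
		(g-1,1) & \text{if } g \geq 2,\ n = 1, \\
		(0,2) & \text{if } (g,n) = (1,1).
	\end{cases}
\]
In type $(1,1)$, the faces with $d(F)>0$ are the corners of the triangle of Section~\ref{sec:torus}. They have $d(F) = 1$ and $\codim F = 2$, which settles this case. We exclude it below.

\begin{lem}\label{lem:lower}
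	Every face $F$ of a top cell satisfies $\codim F \geq s^*_{g,n}\,d(F)$.
\end{lem}

\begin{proof}
	By Lemma~\ref{lem:count}, it suffices to show that $\sigma(h,k) \geq \sigma(h_*,k_*)$ for every component $\Gamma$ of $G_F$ of type $(h,k) \neq (0,1)$. Clearly $h \leq g$. We claim that
	\begin{equation}\label{eq:half}
		h = g \quad\Longrightarrow\quad 2k \leq n.
	\end{equation}
	Thicken $\Gamma$ in the interior of $\Sigma$. If $h = g$, the complement consists of $k$ planar pieces, each attached along one boundary of $\Gamma$. No piece is a disc, since $\Gamma$ is not a tree and $\pi_1(\Gamma)$ injects into $\pi_1(G) = \pi_1(\Sigma)$. No piece is an annulus, since some $\partial_i G$ would then be homotopic into $\Gamma$ and have length zero on $F$. So each piece contains at least two boundary components of $\Sigma$, which proves \eqref{eq:half}.

	\medskip

	If $g = 0$, then \eqref{eq:half} gives $k \leq k_*$, whence $\sigma(0,k) \geq \sigma(0,k_*)$. If $g \geq 1$, then $h_* \geq 1$, and $h \leq h_*$ (by \eqref{eq:half} when $n = 1$). Whether $h = 0$ or $h \geq 1$, we get $\sigma(h,k) \geq \sigma(h_*,1)$.
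\end{proof}

\begin{lem}\label{lem:upper}
	Some top cell has a face $F$ with $d(F) = d(h_*,k_*)$ and $\codim F \leq a(h_*,k_*)$.
\end{lem}

\begin{proof}
	Start with a very small metric ribbon graph $\Gamma_0$ of type $(h_*,k_*)$: a circle if this type is $(0,2)$, and a trivalent graph otherwise. Distribute the labels $1,\dots,n$ among its $k_*$ boundaries. If $n \geq 2$, give at least two labels to each boundary, which is possible because $2k_* \leq n$.

	\medskip

	We fill in each boundary by attaching new edges on its side, at distinct interior points of existing edges (Figure~\ref{fig:fill}). A \emph{lollipop} is an edge, the stick, ending in a loop. If the stick has length $t$ and the loop has length $q$, attaching the lollipop replaces a boundary of length $p$ by two boundaries, of lengths $p+q+2t$ and $q$. A boundary of small length $p$ is treated according to the labels it holds.
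	\begin{itemize}
		\item[(a)] \emph{Three or more labels.} Choose one of them, $i$, and attach a lollipop with $q$ very small and $p+q+2t = L_i$. Pass the other labels to the new boundary of length $q$, and continue there.
		\item[(b)] \emph{Two labels, with $L_i < L_j$.} Attach a lollipop with $q = L_i$ and $p+q+2t = L_j$.
		\item[(c)] \emph{Two labels, with $L_i = L_j$.} Take two generic points that cut the boundary into halves of equal length, and join them by a chord of length $L_i - p/2$.
		\item[(d)] \emph{One label, so that $n = 1$.} Join the boundary by a stick to a very small trivalent graph of type $(1,1)$. Choose the length of the stick so that the resulting boundary has length $L_1$.
	\end{itemize}
	All these lengths are positive once the small ones are small enough. Only (d) changes the genus, raising it by one. We obtain a trivalent graph $G$ of type $(g,n)$ and a point of $P_G$ with positive coordinates, so $P_G$ is a top cell.

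	\medskip

	Let $\Gamma \subset G$ be $\Gamma_0$, subdivided by the points of attachment. Scale $\Gamma$ down to zero, lengthening the sticks and chords attached to it so as to preserve the boundary lengths. The limit is a point of $P_G$ that vanishes exactly on the edges of $\Gamma$. Let $F$ be the smallest face containing it. Then $A = E_\Gamma$, and Lemma~\ref{lem:count} gives $d(F) = d(h_*,k_*)$.

	\medskip

	Suppose that $b$ of the boundaries of $\Gamma_0$ itself received a chord. Then $\Gamma$ has $k_*+b$ legs, so $\#A = a(h_*,k_*) + b$ by \eqref{eq:euler}. If such a chord separates $\partial_i G$ from $\partial_j G$, it is the only edge outside $A$ on these two boundaries. The vector with $w_i = 1$, $w_j = -1$ and all other entries zero therefore lies in $W$. These $b$ vectors have disjoint supports, so $\codim F = \#A - \dim W \leq a(h_*,k_*)$.
\end{proof}

\begin{figure}[ht]
	\centering
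	\begin{tikzpicture}[scale=.95]
		\begin{scope}
			\draw[very thick] (0,0) circle (1.1);
			\draw (-1.1,0) -- (-.15,0);
			\draw[very thick] (.25,0) circle (.4);
			\fill (-1.1,0) circle (2pt);
			\fill (-.15,0) circle (2pt);
			\node at (-.25,.65) {$i$};
			\node at (.27,0) {$\cdots$};
			\node at (0,-1.5) {(a)};
		\end{scope}
		\begin{scope}[xshift=3.4cm]
			\draw[very thick] (0,0) circle (1.1);
			\draw (-1.1,0) -- (-.15,0);
			\draw (.25,0) circle (.4);
			\fill (-1.1,0) circle (2pt);
			\fill (-.15,0) circle (2pt);
			\node at (-.25,.65) {$j$};
			\node at (.25,0) {$i$};
			\node at (0,-1.5) {(b)};
		\end{scope}
		\begin{scope}[xshift=6.8cm]
			\draw[very thick] (0,0) circle (1.1);
			\draw (-1.1,0) -- (1.1,0);
			\fill (-1.1,0) circle (2pt);
			\fill (1.1,0) circle (2pt);
			\node at (0,.5) {$i$};
			\node at (0,-.5) {$j$};
			\node at (0,-1.5) {(c)};
		\end{scope}
		\begin{scope}[xshift=10.2cm]
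			\draw[very thick] (0,0) circle (1.1);
			\draw (-1.1,0) -- (-.25,0);
			\draw[very thick,fill=gray!25] (.25,0) circle (.5);
			\fill (-1.1,0) circle (2pt);
			\fill (-.25,0) circle (2pt);
			\node at (-.35,.65) {$1$};
			\node at (.27,0) {\small $(1,1)$};
			\node at (0,-1.5) {(d)};
		\end{scope}
	\end{tikzpicture}
	\caption{Filling in a short boundary, drawn as the outer circle. Thick lines have small length.}
	\label{fig:fill}
\end{figure}

Lemma~\ref{lem:lower} bounds the minimum in Proposition~\ref{prop:worst} from below by $s^*_{g,n}$, and Lemma~\ref{lem:upper} bounds it from above by $\sigma(h_*,k_*) = s^*_{g,n}$. This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABCGLW}
J.~E. Andersen, G.~Borot, S.~Charbonnier, A.~Giacchetto, D.~Lewa\'nski and C.~Wheeler, \emph{On the Kontsevich geometry of the combinatorial Teichm\"uller space}, arXiv:2010.11806.

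\bibitem{AA}
F.~Arana-Herrera and J.~S. Athreya, \emph{Square-integrability of the Mirzakhani function and statistics of simple closed geodesics on hyperbolic surfaces}, Forum Math. Sigma \textbf{8} (2020), arXiv:1907.06287.

\bibitem{Beh}
R.~E. Behrend, \emph{Fractional perfect $b$-matching polytopes. I: General theory}, arXiv:1301.7356.

\bibitem{Bor}
M.~Borinsky, \emph{Tropical Monte Carlo quadrature for Feynman integrals}, arXiv:2008.12310.

\bibitem{BCDGW}
G.~Borot, S.~Charbonnier, V.~Delecroix, A.~Giacchetto and C.~Wheeler, \emph{Around the combinatorial unit ball of measured foliations on bordered surfaces}, arXiv:2110.12538.

\bibitem{DGY}
E.~Duryev, \'E.~Goujard and I.~Yakovlev, \emph{Volumes of odd strata of quadratic differentials}, arXiv:2502.13121.

\bibitem{Fel}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FG}
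V.~V. Fock and A.~B. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, vol.~I, Eur. Math. Soc., 2007.

\bibitem{Hepp}
K.~Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. \textbf{2} (1966), 301--326.

\bibitem{Kon}
M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem{Mir}
M.~Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008), 97--125.

\bibitem{Pan}
E.~Panzer, \emph{Hepp's bound for Feynman graphs and matroids}, arXiv:1908.09820.

\bibitem{VZ}
W.~Veys and W.~A. Z\'u\~niga-Galindo, \emph{Koba--Nielsen local zeta functions, convex subsets, and generalized Selberg--Mehta--Macdonald and Dotsenko--Fateev-like integrals}, arXiv:2507.08120.

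\end{thebibliography}

\end{document}
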